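\documentclass[11pt,aps,prc,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\TT}{\mathsf T}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Optimal Bounds on Charm Quark Kinetics in Heavy Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much the number of charm quarks can change in expanding QCD matter, without assuming kinetic or chemical equilibrium. At leading order, the largest charm production rate compatible with a given energy--momentum tensor is exactly $c_gT^{\mu\nu}T_{\mu\nu}$, where $0.0138<c_gM^4/\alpha_s^2<0.0139$ and $M$ is the charm mass. In Bjorken flow with initial energy $E_0$ per unit rapidity, transverse area $A$ and entropy growth factor $\Sigma$, at most $c_g(E_0^2/A)(2+6\ln\Sigma)$ pairs are created. This ceiling is optimal and covers the pre-equilibrium stage. We extend it to viscous flows without transverse compression and add optimal bounds on annihilation and on thermal production. For a uniform fireball with the entropy of central Pb-Pb collisions, $\alpha_s=0.3$ and $M=1.3$~GeV, the charm number falls by less than $0.4\%$ after $0.2$~fm. It rises by at most $11\%$ in local equilibrium and by at most $28\%$ if only the chemical composition is equilibrated. We also show that the charm loss recently reported for a (2+1)D viscous expansion comes from an omitted Lorentz factor. Restoring it turns a $9\%$ decrease into a $30\%$ increase.
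\end{abstract}

\maketitle

\section{Introduction}

Most descriptions of charm in heavy-ion collisions assume that the number of $c\bar c$ pairs is fixed by the initial hard scatterings and survives the quark--gluon plasma (QGP). This number normalizes the charm yields of the Statistical Hadronization Model (SHM)~\cite{SHM}, so it is important to know how far it can change.

The question has been studied for specific models of the medium. Annihilation was estimated to be below one percent in Bjorken flow~\cite{ABRS}. Thermal production was computed with massive partons, at next-to-leading order, and in hydrodynamic and transport backgrounds~\cite{LV,ZKL,Zhou,Song}. Recently, Mykhaylova, Redlich and Sasaki~\cite{MRS} solved the rate equation in a quasiparticle model (QPM). Starting from $12.95\pm2.27$ pairs, they obtained the central values $14.71$ and $13.06$ in Bjorken flow with $N_f=2+1$ and $2+1+1$, and $11.80$ in a viscous (2+1)D expansion with $N_f=2+1$. They concluded that the charm number is approximately conserved. They left open the viscous $N_f=2+1+1$ case, for lack of a temperature profile, and chemical non-equilibrium, for lack of initial parton abundances.

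Production before equilibration has also long been considered~\cite{MW,LG,LMW,Uphoff}. The most recent calculation, by Coquet \textit{et al.}~\cite{Coquet}, uses QCD kinetic theory and an anisotropic model distribution. It finds about $10$--$50\%$ of the hard yield, with a residual dependence on the initial parton distribution. A finite set of examples does not tell us how large the effect can be for other initial states.

In this work, we maximize the production rate over \emph{all} parton distributions with a given energy--momentum tensor. The problem has an exact solution for every pressure anisotropy. We then maximize over expansion histories. The resulting bounds need no temperature profile, initial abundances or initial momentum distribution. It is known from neutrino pair annihilation that a cross section linear in the squared collision energy gives a rate bilinear in energy--momentum tensors~\cite{GDN,Janka}. We use such a cross section as a majorant and show that it can always be saturated. To our knowledge, this result and the integrated ceilings are new.

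Section~\ref{sec:kin} fixes the kinetic framework, and Sec.~\ref{sec:evol} bounds the required space--time integrals. The optimal local rates are derived in Sec.~\ref{sec:rate}. In Sec.~\ref{sec:yield} we combine them into bounds on the yield and compare with Refs.~\cite{MRS,Coquet}. Section~\ref{sec:sum} collects the results and their limitations.

\section{Kinetic Approach\label{sec:kin}}

The medium consists of gluons and three flavors $f$ of massless quarks. Each species $j$ is described by an arbitrary non-negative measure and the associated tensor,
\begin{equation}
\dd\Gamma_j=d_jf_j(x,p)\frac{\dd^3p}{(2\pi)^3p^0},\qquad
T_j^{\mu\nu}=\int\dd\Gamma_j\,p^\mu p^\nu ,
\end{equation}
with $d_g=16$ and $d_f=d_c=6$. Beams of sharp momentum are allowed as limits of smooth distributions. Quarks and antiquarks have equal distributions, as appropriate at midrapidity at the LHC. Charm quarks of mass $M$ are dilute impurities. As in Ref.~\cite{MRS}, we keep binary reactions and omit final-state quantum statistical factors.

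We write $\TT\cdot\TT'=T^{\mu\nu}T'_{\mu\nu}$. For any two species,
\begin{equation}
\TT_j\cdot\TT_k=\int\dd\Gamma_j\,\dd\Gamma_k'\,(p\cdot p')^2\ge0 .
\label{eq:pos}
\end{equation}
The tensor of the medium is $\TT=\TT_g+2\sum_f\TT_f$. In its rest frame it has energy density $\epsilon$ and principal pressures $P_k\ge0$, with
\begin{equation}
P_1+P_2+P_3=\epsilon,\qquad \TT\cdot\TT=\epsilon^2+P_1^2+P_2^2+P_3^2 .
\label{eq:TT}
\end{equation}
The temperature and entropy density are \emph{defined} from $\epsilon$ by
\begin{equation}
\epsilon=\tfrac34\,bT^4,\qquad s=bT^3,\qquad b=2\pi^2\nu_{\rm eff}/45 .
\label{eq:eos}
\end{equation}
These definitions do not assume equilibrium. At late times $s$ is the true entropy density and is fixed by the hadron multiplicity.

\section{Space--Time Evolution of the QGP\label{sec:evol}}

The evolution is boost invariant and starts at $\tau_0$ without transverse flow. Extensive quantities are given per unit rapidity. We will see that charm production is controlled by
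\begin{equation}
J=\int_{\tau_0}\tau\,\dd\tau\int\dd^2x_\perp\ \TT\cdot\TT .
\end{equation}

\subsection{Longitudinal Expansion}

\textbf{(a)} Consider Bjorken flow~\cite{Bjorken} over an area $A$, with equal transverse pressures. Let $r(\tau)=P_L/\epsilon$ be any function with $0\le r\le1/3$. This includes free streaming, the perfect fluid and every history in between. The energy $E=A\tau\epsilon$ obeys
\begin{equation}
\dd E/\dd\ell=-rE,\qquad \ell=\ln(\tau/\tau_0).
\label{eq:work}
\end{equation}
Hence $E$ cannot grow, while $\tau s\propto(\tau^{1/3}E)^{3/4}$ cannot fall. Let $\Sigma\ge1$ be the ratio of the final to the initial value of $\tau s$. Then
\begin{equation}
J\le\frac{E_0^2}{A}\,(2+6\ln\Sigma).
\label{eq:Ja}
\end{equation}

To prove this, continue the history to $\tau=\infty$ with $r=1/3$, which increases $J$ and preserves $\Sigma$. The two monotonicity properties give $E\le E_0\min(1,\Sigma^{4/3}e^{-\ell/3})$. Together with Eq.~\eqref{eq:work}, this yields
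\begin{equation}
\int_0^\infty E^2\dd\ell\le E_0^2\left(4\ln\Sigma+\tfrac32\right),\qquad
\int_0^\infty rE^2\dd\ell=\tfrac12E_0^2 .
\end{equation}
By Eq.~\eqref{eq:TT}, $\TT\cdot\TT/\epsilon^2=\frac32-r+\frac32r^2\le\frac32-\frac12r$. Thus $AJ\le\int E^2(\frac32-\frac12r)\,\dd\ell$, and Eq.~\eqref{eq:Ja} follows. Every step is an equality if $r=0$ until $\tau_*=\Sigma^4\tau_0$ and $r=1/3$ afterwards.

The initial energy can be traded for the final entropy $S_{\rm fin}$. Define
\begin{equation}
\theta=\frac{S_{\rm fin}}{bA},\qquad \Lambda=\tfrac34\,b\,\theta^{4/3},
\label{eq:Lam}
\end{equation}
which are the final values of $\tau T^3$ and $\tau^{4/3}\epsilon$. Then $E_0=A\Lambda\tau_*^{-1/3}$, and
\begin{equation}
J\le A\Lambda^2\tau_*^{-2/3}\Big(2+\frac32\ln\frac{\tau_*}{\tau_0}\Big)
\le\frac94\,e^{-1/9}A\Lambda^2\tau_0^{-2/3}.
\label{eq:JaS}
\end{equation}
The middle expression peaks at $\ln(\tau_*/\tau_0)=1/6$ and decreases beyond that point.

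\subsection{Transverse Expansion}

\textbf{(b)} Now allow transverse flow and an arbitrary initial profile. Follow the fluid element that starts in $\dd^2x_\perp$. Let $t$ be its proper time, with $t=\tau_0$ initially, and let $v(t)$ be its comoving volume, with $v_0=\tau_0\dd^2x_\perp$. It sweeps out the four-volume $v\,\dd t$. We assume
\begin{equation}
{\rm (i)}\ \ v\ge v_0\,t/\tau_0,\qquad
{\rm (ii)}\ \ \epsilon v\le\epsilon_0v_0,\qquad
{\rm (iii)}\ \ sv\le\Sigma\,s_0v_0 ,
\label{eq:cond}
\end{equation}
where $\Sigma s_0v_0$ is the final entropy of the element.

Since $t\le\tau$, condition (i) holds if the proper transverse area of the element never drops below its initial value. Condition (ii) says that no net work is done on the element. Condition (iii) holds if the viscous stresses are dissipative. No particular viscosity or hydrodynamic theory is assumed.

Suppose also that no principal pressure exceeds $\epsilon/2$, as in case \textbf{(a)}. Then $\TT\cdot\TT\le\frac32\epsilon^2$. (Otherwise $\TT\cdot\TT\le2\epsilon^2$, and Eq.~\eqref{eq:Jb} acquires a factor $4/3$.) With $\zeta=v/v_0$, conditions (ii) and (iii) give
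\begin{equation}
\epsilon^2v\le\epsilon_0^2v_0\,\min\big(\zeta^{-1},\,\Sigma^{8/3}\zeta^{-5/3}\big).
\label{eq:min}
\end{equation}
The right-hand side decreases with $\zeta$, so by (i) we may replace $\zeta$ by $t/\tau_0$. Integration over $t$ gives
\begin{equation}
J\le\int\dd^2x_\perp(\tau_0\epsilon_0)^2\Big(\frac94+6\ln\Sigma\Big)
\le\frac94\,\tau_0^{-2/3}\int\dd^2x_\perp\,\Lambda^2 .
\label{eq:Jb}
\end{equation}
Here $\Lambda=\tau_0^{4/3}\epsilon_0\Sigma^{4/3}$ is given by Eq.~\eqref{eq:Lam}, with $S_{\rm fin}/A$ read as the final entropy per unit initial area. The second step uses $1+\frac83\ln\Sigma\le\Sigma^{8/3}$.

These bounds exceed the attainable Bjorken values by at most a factor $9/8$. The last one needs only the second entry in Eq.~\eqref{eq:min}, so it holds without (ii). If (i) is weakened to allow transverse compression by a factor $\kappa$, that bound is multiplied by $\kappa^{5/3}$.

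\section{Charm Quark Production\label{sec:rate}}

The charm current $n_c^\mu=\int\dd\Gamma_c\,p^\mu$ obeys the rate equation
\begin{align}
\partial_\mu n_c^\mu&=R^{\rm gain}-R^{\rm loss},\label{eq:rate}\\
R^{\rm gain}&=\frac12\int\dd\Gamma_g\dd\Gamma_g'\,(p\cdot p')\,\sigma_{gg}
+\sum_f\int\dd\Gamma_f\dd\Gamma_f'\,(p\cdot p')\,\sigma_{q\bar q},\label{eq:gain}\\
R^{\rm loss}&=\int\dd\Gamma_c\dd\Gamma_c'\,\sqrt{(p\cdot p')^2-M^4}\ \sigma_{\rm ann}.\label{eq:loss}
\end{align}
Elastic scattering does not appear, whatever its strength, because it conserves the charm number.

\subsection{Total Cross Sections}

Let $\hat s=(p+p')^2$ and $\beta^2=1-4M^2/\hat s$. The leading-order cross sections are~\cite{Combridge}
\begin{gather}
\sigma_{gg}=\frac{\pi\alpha_s^2}{48\hat s}\,H(\beta),\qquad
\sigma_{q\bar q}=\frac{4\pi\alpha_s^2}{27\hat s}\,\beta(3-\beta^2),\\
H=(33-18\beta^2+\beta^4)\ln\frac{1+\beta}{1-\beta}-\beta(59-31\beta^2).
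\end{gather}
Expanding the logarithm gives
\begin{equation}
H=7\beta+17\beta^3+\sum_{n\ge2}h_n\beta^{2n+1},\qquad
h_n=\frac{66}{2n+1}-\frac{36}{2n-1}+\frac{2}{2n-3}>0 .
\label{eq:series}
\end{equation}
From $1/(2n-3)\le3/(2n-1)$ we get $h_n\le36/(2n+1)$. Since $h_2=16/5$ and $h_{3,4,5}\simeq2.90,\,2.59,\,2.29$, we also have $h_n\le16/5$ for all $n\ge2$.

We need the constants
\begin{equation}
c_g=\max_{\hat s}\frac{\sigma_{gg}}{\hat s},\qquad
c_q=\max_{\hat s}\frac{\sigma_{q\bar q}}{\hat s}.
\end{equation}
For gluons, $\sigma_{gg}/\hat s=\pi\alpha_s^2(1-\beta^2)^2H/(768M^4)$. Replacing each $h_n$ by $16/5$, we find
\begin{equation}
(1-\beta^2)^2H\le7\beta+3\beta^3-23.8\,\beta^5+13.8\,\beta^7<3.39 .
\end{equation}
The only maximum of this polynomial in $(0,1)$ lies at $\beta^2\simeq0.3426$. On the other hand, $(1-\beta^2)^2H>3.38$ at $\beta^2=1/3$. For quarks, $\sigma_{q\bar q}/\hat s=\pi\alpha_s^2\beta(3-\beta^2)(1-\beta^2)^2/(108M^4)$, which peaks at $\beta^2=(9-\sqrt{60})/7$. Therefore
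\begin{equation}
0.0138<\frac{c_gM^4}{\alpha_s^2}<0.0139,\qquad
\frac{c_qM^4}{\alpha_s^2}\simeq0.0234,\qquad c_q<2c_g .
\label{eq:c}
\end{equation}

The degeneracy-weighted sum of the cross sections is
\begin{equation}
128\,\sigma_{gg}+108\,\sigma_{q\bar q}=\frac{\pi\alpha_s^2}{\hat s}\,w(\beta),\qquad
w=\tfrac83H+16\beta(3-\beta^2).
\label{eq:w}
\end{equation}
It satisfies
\begin{equation}
w(\beta)\le\frac{200}{3}\,\frac{\beta}{\sqrt{1-\beta^2}} .
\label{eq:wb}
\end{equation}
To see this, compare the Taylor series. The coefficients of $\beta$ agree, and those of $\beta^3$ are $88/3$ and $100/3$. For $n\ge2$, the coefficient of $\beta^{2n+1}$ on the left is at most $96/(2n+1)$. On the right it is at least $125/(2n+1)$, because $(2n+1)\binom{2n}{n}4^{-n}$ increases with $n$ and equals $15/8$ at $n=2$.

\subsection{Maximal Production Rate of Charm Quarks\label{sec:max}}

Our main local result is that, for every tensor of the form~\eqref{eq:TT},
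\begin{equation}
\boxed{\ \max R^{\rm gain}=c_g\,T^{\mu\nu}T_{\mu\nu}\ }
\label{eq:main}
\end{equation}
The maximum runs over all momentum distributions and chemical compositions with that $T^{\mu\nu}$.

\textit{Upper bound.} For massless partons $\hat s=2p\cdot p'$, so $\sigma_{gg}\le2c_g\,p\cdot p'$ and $\sigma_{q\bar q}\le2c_q\,p\cdot p'$. Equations~\eqref{eq:gain} and~\eqref{eq:pos} give
\begin{equation}
R^{\rm gain}\le c_g\,\TT_g\cdot\TT_g+2c_q\sum_f\TT_f\cdot\TT_f .
\label{eq:species}
\end{equation}
All cross terms in $\TT\cdot\TT$ are non-negative, so $\TT\cdot\TT\ge\TT_g\cdot\TT_g+4\sum_f\TT_f\cdot\TT_f$. Since $c_q<2c_g$, the rate is at most $c_g\TT\cdot\TT$.

\textit{Attainment.} Let $\hat s_*\simeq6M^2$ be the point at which $\sigma_{gg}/\hat s$ is maximal. A purely gluonic state saturates the bound if any two of its non-parallel momenta collide at $\hat s_*$. We show that every $\TT$ can be built in this way.

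Let $\bm n_1,\dots,\bm n_4$ be unit vectors pointing to the vertices of a regular tetrahedron. The null vectors $k_i=\frac{\sqrt3}{2}(1,\bm n_i)$ form a basis, with $k_i\cdot k_j=1-\delta_{ij}$. Consider
\begin{equation}
U^{\mu\nu}=\sum_{i=1}^4y_i\,k_i^\mu k_i^\nu,\qquad y_i\ge0 .
\end{equation}
In this basis $U^\mu{}_\nu$ has the matrix $y_i(1-\delta_{ij})$, which is diagonal plus rank one. With $q(\lambda)=\prod_i(\lambda+y_i)$, its characteristic polynomial is therefore
\begin{equation}
q(\lambda)\Big[1-\sum_i\frac{y_i}{\lambda+y_i}\Big]=\lambda q'(\lambda)-3q(\lambda).
\end{equation}
We want this to equal the characteristic polynomial of $T^\mu{}_\nu$,
\begin{equation}
\chi(\lambda)=(\lambda-\epsilon)\prod_{k=1}^3(\lambda+P_k)=\lambda^4+\chi_2\lambda^2+\chi_1\lambda+\chi_0 .
\end{equation}
There is no cubic term because $\TT$ is traceless. The equation $\lambda q'-3q=\chi$ is solved by
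\begin{equation}
q(\lambda)=\lambda^4+B\lambda^3-\chi_2\lambda^2-\tfrac12\chi_1\lambda-\tfrac13\chi_0
\end{equation}
for any $B$. It remains to choose $B$ so that all roots of $q$ are real and non-positive.

First let $0<P_1<P_2<P_3$, and fix $B$ by $q(-P_2)=0$. The function $F=q/\lambda^3$ has $F'=\chi/\lambda^4$. On the negative axis it thus has maxima at $-P_3$ and $-P_1$, and between them a minimum $F(-P_2)=0$. It tends to $-\infty$ as $\lambda\to-\infty$, and also as $\lambda\to0^-$, because $q(0)=\epsilon P_1P_2P_3/3>0$. Hence $q$ has a double root at $-P_2$, one root below $-P_3$, and one in $(-P_1,0)$. These give four positive weights $y_i$.

The matrix $U^{\mu\nu}$ is then positive definite, so it can be diagonalized together with the metric and has a rest frame. Its energy density and pressures equal those of $\TT$, since the characteristic polynomials agree. An orthochronous Lorentz transformation therefore maps $U$ to $\TT$. Apply it to the $k_i$, and place gluon beams at $p_i=\sqrt{\hat s_*/2}\,k_i$ with weights $2y_i/\hat s_*$. This state has the required tensor, and distinct beams collide at $\hat s_*$.

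The weights depend continuously on the pressures as long as $P_2>0$, which covers coinciding pressures. For $P_1=0<P_2$ exactly one weight vanishes, and the same argument applies in the (2+1)-dimensional span of the other three beams. For $P_1=P_2=0$, two opposite beams suffice. This proves Eq.~\eqref{eq:main}.

Rates of this size do not require beams. For an isotropic shell of gluons with $|\bm p|=\sqrt2M$, $\hat s$ is uniformly distributed in $[0,8M^2]$, and the first two terms of Eq.~\eqref{eq:series} already give
\begin{equation}
\frac{R^{\rm gain}}{c_g\TT\cdot\TT}\ge\frac{3}{8\times3.39}\int_0^{1/\sqrt2}\frac{2\beta\,(7\beta+17\beta^3)}{(1-\beta^2)^2}\,\dd\beta>0.75 .
\end{equation}

The construction applies to each species separately, so Eq.~\eqref{eq:species} is optimal as well. Suppose that $\TT_g=x_g\TT$ and that the quarks share the remainder equally. The optimal coefficient of $\TT\cdot\TT$ is then
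\begin{equation}
c(x_g)=c_gx_g^2+\tfrac16\,c_q(1-x_g)^2,\qquad
c_{\rm eq}\equiv c\big(\tfrac{32}{95}\big)<0.0033\,\frac{\alpha_s^2}{M^4},
\label{eq:chem}
\end{equation}
where $32/95$ is the equilibrium gluon energy fraction.

The explicit cross sections entered only through Eq.~\eqref{eq:c}. In particular, Eq.~\eqref{eq:species} remains an upper bound for massive quasiparticles. Each constant is then the supremum of $\sigma\mathcal F/[2(p\cdot p')^2]$, where $\mathcal F$ is the invariant flux.

\subsection{Thermal Production and Annihilation}

For equilibrium partons in the Boltzmann approximation, Eq.~\eqref{eq:gain} reduces to the standard form (see, e.g., Ref.~\cite{ZKL})
\begin{equation}
R^{\rm eq}(T)=\frac{\alpha_s^2T^4}{16\pi^3}\int_z^\infty\dd x\,x^2K_1(x)\,w(\beta),\qquad
z=\frac{2M}{T},\quad \beta^2=1-\frac{z^2}{x^2}.
\end{equation}
We insert Eq.~\eqref{eq:wb} and use the Sonine integral
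\begin{equation}
\int_z^\infty\dd x\,x^2K_1(x)\sqrt{x^2-z^2}=\sqrt{\frac\pi2}\,z^{5/2}K_{5/2}(z)=\frac\pi2(z^2+3z+3)e^{-z}.
\end{equation}
This gives an elementary bound, which becomes exact for $T\ll M$:
\begin{equation}
R^{\rm eq}\le\bar R(T)=\frac{25\alpha_s^2}{12\pi^2}\,T^4\Big(z+3+\frac3z\Big)e^{-z}.
\label{eq:Rbar}
\end{equation}
The ratio $\bar R/s\propto(1+3/z+3/z^2)e^{-z}$ increases with $T$.

By detailed balance, $36\beta^2\sigma_{\rm ann}$ equals the sum in Eq.~\eqref{eq:w}. The square root in Eq.~\eqref{eq:loss} equals $(p\cdot p')\,2\beta/(1+\beta^2)$, and Eq.~\eqref{eq:wb} gives
\begin{equation}
\frac{2\beta\,\sigma_{\rm ann}}{1+\beta^2}\le k_0\frac{\sqrt{1-\beta^2}}{1+\beta^2}\le k_0,\qquad
k_0=\frac{25\pi\alpha_s^2}{27M^2}.
\end{equation}
Here $k_0$ is the known threshold value of $\sigma v$~\cite{BL}. Thus, for any charm momentum distribution,
\begin{equation}
R^{\rm loss}\le k_0n_c^2,\qquad n_c^2=n_c^\mu n_{c\,\mu},
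\label{eq:lossb}
\end{equation}
with equality for charm quarks at relative rest.

\section{Evolution of the Charm Quark Yield\label{sec:yield}}

The number of pairs is the flux of the charm current,
\begin{equation}
N(\tau)=\tau\int\dd^2x_\perp\,n_c^\tau .
\label{eq:N}
\end{equation}
Integrating Eq.~\eqref{eq:rate} and using Eq.~\eqref{eq:main}, we obtain $N_{\rm fin}\le N_0+c_gJ$.

For the lower bound, follow the flow lines of the charm current, which we assume to obey condition (i). The charm content $Y=n_cv$ of an element satisfies $\dd Y/\dd t\ge-k_0Y^2/v$ by Eq.~\eqref{eq:lossb}. Hence $\dd(1/Y)/\dd t\le k_0\tau_0/(v_0t)$. We integrate up to $t\le\tau_{\rm fin}$ and denote the largest initial charm density by $n_0$. In case \textbf{(a)} the two bounds read
\begin{equation}
\boxed{\ \frac{N_0}{1+k_0n_0\tau_0\ln(\tau_{\rm fin}/\tau_0)}\ \le\ N_{\rm fin}\ \le\ N_0+c_g\frac{E_0^2}{A}\,(2+6\ln\Sigma)\ }
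\label{eq:yield}
\end{equation}
In case \textbf{(b)} the lower bound is the same, and $J$ is taken from Eq.~\eqref{eq:Jb}. For an equilibrated composition, $c_g$ is replaced by $c_{\rm eq}$.

The lower bound is attained in Bjorken flow by cold charm, when the partons are too soft to create pairs. The bound on the number of created pairs is attained by the extremal history of Eq.~\eqref{eq:Ja}, with the distribution of Sec.~\ref{sec:max} at each time. Its free-streaming part consists of three coplanar beams and solves the collisionless kinetic equation. We do not claim that the full history solves the QCD Boltzmann equation. Optimality means that a better bound requires more information about the distributions.

One such piece of information is local equilibrium. Take any equation of state and any thermal rate $R(T)$ for which $R/s$ increases with $T$. For each element, define $T_{\rm id}(t)$ by $t\,s(T_{\rm id})=\Sigma\tau_0s_0$. This is perfect Bjorken flow with the same \emph{final} entropy. Conditions (i) and (iii) imply $T\le T_{\rm id}$, and
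\begin{equation}
R(T)\,v=\frac{R(T)}{s(T)}\,sv\le\frac{R(T_{\rm id})}{s(T_{\rm id})}\,\Sigma s_0v_0=R(T_{\rm id})\,t\,\dd^2x_\perp .
\label{eq:comp}
\end{equation}
At fixed final entropy, perfect Bjorken flow therefore maximizes thermal production within class \textbf{(b)}. We apply this to $\bar R$ and, following McLerran and Toimela~\cite{MT}, change variables with $t\,\dd t=-3\theta^2\dd T/T^7$. The result is
\begin{equation}
N_{\rm fin}-N_0\le\frac{25\alpha_s^2}{16\pi^2M^2}\int\dd^2x_\perp\,\theta^2\,(z_0^2+5z_0+8)\,e^{-z_0},\qquad
z_0=2M\Big(\frac{\tau_0}{\theta}\Big)^{1/3}.
\label{eq:thermal}
\end{equation}

\textit{Central Pb-Pb collisions.} At $\sqrt{s_{NN}}=5.02$~TeV, the values $\dd N_{\rm ch}/\dd\eta=1943$~\cite{ALICE} and $S/N_{\rm ch}=6.7$~\cite{Hanus} give $S_{\rm fin}=1.3\times10^4$. As in Ref.~\cite{Coquet}, we take a uniform profile with $A=104$~fm$^2$ and $\nu_{\rm eff}=40$. Then $\theta=7.124$~fm$^{-2}$ and $\Lambda=180.4$~fm$^{-8/3}$. As in Ref.~\cite{MRS}, we set $N_0=12.95$ and $\tau_{\rm fin}=13$~fm. Table~\ref{tab} lists the resulting values of the closed formulas.

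\begin{table}[htb]
\caption{Bounds on the number of pairs gained or lost after $\tau_0$, for all flows of class \textbf{(b)}, with $\alpha_s=0.3$. The entries are rounded upward and scale as $\alpha_s^2$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 &\multicolumn{2}{c}{$\tau_0=0.2$ fm}&\multicolumn{2}{c}{$\tau_0=1$ fm}\\
$M$ (GeV)&1.3&1.5&1.3&1.5\\ \hline
Gain, arbitrary state, Eqs.~\eqref{eq:Jb}, \eqref{eq:main}&14.8&8.4&5.1&2.9\\
Gain, equilibrated composition, Eqs.~\eqref{eq:Jb}, \eqref{eq:chem}&3.6&2.0&1.3&0.68\\
Gain, local equilibrium, Eq.~\eqref{eq:thermal}&1.4&0.68&0.17&0.06\\
Loss, arbitrary state, Eq.~\eqref{eq:yield}&0.041&0.031&0.025&0.019
\end{tabular}
\end{ruledtabular}
\end{table}

For $\tau_0=0.2$~fm and $M=1.3$~GeV, the charm number in local equilibrium changes by between $-0.4\%$ and $+11\%$. This is within the $18\%$ uncertainty of $N_0$, for every viscosity and every flow of the class. Arbitrary momentum distributions raise the ceiling to $28\%$. Larger increases need a composition away from equilibrium, such as a gluon-dominated plasma.

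\textit{Pre-equilibrium stage.} On the Bjorken attractor one has $\tau^{4/3}\epsilon=\Lambda\,\mathcal E(\tilde w)$, with $\tilde w=\tau T/(4\pi\eta/s)$. At early times $\mathcal E\to C_\infty^{-1}\tilde w^{4/9}$, where $C_\infty\simeq0.87$ in QCD kinetic theory~\cite{GMS}. Since $E$ decreases with time, its limit for $\tau\to0$ bounds $E_0$ from above. This gives
\begin{equation}
\tau_*\ge C_\infty^{27/8}\,(4\pi\eta/s)^{3/2}\,\theta^{-1/2}.
\end{equation}
The right-hand side is $0.668$~fm for $\eta/s=0.16$ and $1.89$~fm for $\eta/s=0.32$, the two values used in Ref.~\cite{Coquet}. Take $M=1.5$~GeV, $\tau_0=1/M$ and $\alpha_s=0.3$. Equation~\eqref{eq:JaS} then limits all secondary production to $7.4$ and $5.0$ pairs, respectively. Without the attractor, the limit is $9.9$ pairs. These ceilings hold for any initial momentum distribution, so they bound the sensitivity found in Ref.~\cite{Coquet}.

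\textit{Quasiparticle rates.} Equation~\eqref{eq:comp} also applies to the QPM with the lattice equation of state, provided $R/s$ increases with $T$. Spread the measured entropy uniformly over the disk of radius $7$~fm used in Ref.~\cite{MRS}. Then $t\,s(T_{\rm id})=84.5$~fm$^{-2}$. The Bjorken scenario of that work has $\tau T^3=6.32$~fm$^{-2}$, so its temperature exceeds $T_{\rm id}$ wherever $s/T^3>13.4$. The lattice data satisfy this above $0.3$~GeV for both flavor contents~\cite{WB1,WB2}, which corresponds to $t\le1.8$~fm.

Up to that time, no flow of class \textbf{(b)} creates more pairs than the Bjorken scenario. Afterwards every element is colder than $0.3$~GeV. This bounds the hot stage of the open viscous $N_f=2+1+1$ case without a temperature profile. The net Bjorken increase reported for that flavor content is $1\%$~\cite{MRS}.

\textit{The reported (2+1)D yield.} In the viscous scenario of Ref.~\cite{MRS}, the yield falls from $16.38$ at $\tau\simeq3.5$~fm to $11.80$ at $\tau\simeq11$~fm. Annihilation cannot account for this. The volume there obeys $V\ge\pi(7\,{\rm fm})^2\tau$, so $\int\dd\tau\,N^2/V\le2.0$~fm$^{-2}$ over this interval. Removing $4.58$ pairs would need $\langle\sigma v\rangle>2.2$~fm$^2$, whereas $k_0=0.006$~fm$^2$.

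The cause is the definition of the yield. Equation~(21) of Ref.~\cite{MRS} evolves $n_cV\langle u^\tau\rangle$, which is the flux~\eqref{eq:N}. The yield defined in Eq.~(24) of that work is $n_cV$, without the Lorentz factor. For a surface velocity $\dot R$, this factor is~\cite{ZKL}\footnote{In Eq.~(22) of Ref.~\cite{MRS}, $y$ is printed outside the square root, which would make the integral diverge. We use the original expression, Eq.~(18) of Ref.~\cite{ZKL}.}
\begin{equation}
\langle u^\tau\rangle=\int_0^1\frac{\dd y}{\sqrt{1-\dot R^2y}}=\frac{2}{1+\sqrt{1-\dot R^2}} .
\end{equation}
With $\dot R=0.085\,(\tau/{\rm fm}-0.2)$ from Ref.~\cite{MRS}, the quoted central values become
\begin{equation}
N(3.5\ {\rm fm})=1.020\times16.38\simeq16.7,\qquad
N(11\ {\rm fm})=1.432\times11.80\simeq16.9 .
\end{equation}
The decline disappears. The final number is $30\%$ above $N_0$ and lies outside the band $12.95\pm2.27$. The latter conclusion survives the rounding of the final time, since $\tau_{\rm fin}=10.5$~fm still gives $15.9$.

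This does not conflict with Eq.~\eqref{eq:comp}. That scenario assigns the central temperature to the whole volume. Its entropy is about $1.7\times10^4$ already at $\tau_0$, which exceeds the measured final value.

\section{Summary\label{sec:sum}}

We have found the exact maximum of the leading-order charm production rate at a given energy--momentum tensor, Eq.~\eqref{eq:main}. Combined with the conservation laws, it gives the two-sided bound~\eqref{eq:yield} on the charm yield. The bound holds for arbitrary momentum distributions and chemical compositions, and it extends to viscous flows without transverse compression.

At leading order, the charm number cannot decrease appreciably under LHC conditions. The decrease reported in Ref.~\cite{MRS} disappears once the Lorentz factor is restored. The possible increase depends on the state of the medium. For $\tau_0=0.2$~fm, $M=1.3$~GeV and $\alpha_s=0.3$, it is at most $11\%$ in local equilibrium and $28\%$ for an equilibrated composition. For a gluon-dominated state, the conservation laws allow an increase comparable to the initial yield.

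The numerical values refer to a uniform profile, a conformal equation of state and leading-order cross sections. Higher orders~\cite{ZKL} and bound-state effects~\cite{KL} can enhance the rates substantially. If the effective binary cross sections are at most $K$ times the leading-order ones, the bounds in Table~\ref{tab} grow by at most a factor $K$. Conditions~\eqref{eq:cond} are assumptions on the flow and can fail between hot spots, where the compression factor $\kappa$ must be included. Production from coherent fields before $\tau_0$ is counted in $N_0$ and is not bounded here.

A natural next step is to fix higher moments of the parton distributions as well. This would lower the ceiling toward the thermal value as the plasma equilibrates.

\end{document}
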